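\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsfonts,mathrsfs,hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\sing}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Uniform asymptotics and log-concavity with finitely many exceptions for commuting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove one asymptotic formula for the number $A(\ell,n,k)$ of $\ell$-tuples of commuting permutations of $n$ points with $k$ joint orbits which, for each $\ell\ge2$, holds in the whole range $1\le k\le n-1$ with relative error $O((\ln n)^4/n)$. It contains the formula conjectured by Starr and proved by Abdesselam for typical $k$. We then let $\ell$ vary as well, and show that the log-concavity conjectured by Heim, Neuhauser and Abdesselam holds for all but finitely many triples $(\ell,n,k)$ with $k\ge3$. The restriction on $k$ is necessary: for every $\ell\ge2$, log-concavity fails at $k=2$ for a positive proportion of the integers $n$. The proofs combine saddle point analysis with a comparison, uniform in $\ell$, between the law of the size of an orbit and a log-concave law.
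\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $A(\ell,n,k)$ count the ordered $\ell$-tuples of pairwise commuting permutations of $\{1,\ldots,n\}$ which generate a group with exactly $k$ orbits. Throughout, $\ell\ge2$ and
\[
r:=\ell-1\ .
\]
Confirming a conjecture by Starr~\cite{Starr}, Abdesselam~\cite{Abd} found an asymptotic equivalent for $A(\ell,n,k)$ when $\ell$ is fixed and $k$ has its typical order of magnitude $n^{(\ell-1)/\ell}$. Our first theorem removes the restriction on $k$ and gives a rate of convergence. The function $L$, the saddle point $t$, the standard deviation $\sigma$, the Stirling ratio $\Gamma^*$ and the singular series $\sing_k(n)$ are defined in \S\ref{defsec}.

\begin{theorem}\label{thm1}
Fix $\ell\ge2$. Uniformly for $1\le k\le n-1$, we have
\[
A(\ell,n,k)=\frac{n!}{k!}\times\frac{e^{nt}L(t)^k}{\sigma\sqrt{2\pi k}}\times
\frac{\sing_k(n)}{\Gamma^*(rk)\,\Gamma^*(n-k)}\times
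\left(1+O_\ell\left(\frac{(\ln n)^4}{n}\right)\right)\ .
\]
\end{theorem}

The remaining value is $A(\ell,n,n)=1$. The third factor tends to $1$ when $k$ and $n-k$ both go to infinity. In a wide range around the typical values, we obtain the following.

\begin{corollary}\label{cor1}
Fix $\ell\ge2$. If $k\to\infty$ and $k/n\to0$, then
\begin{equation}\label{starreq}
A(\ell,n,k)\sim\frac{\sqrt{\ell-1}}{2\pi}\times(n-1)!\times e^{nt}\left(\frac{eL(t)}{k}\right)^k
\end{equation}
and
\begin{equation}\label{curveq}
\ln\frac{A(\ell,n,k)^2}{A(\ell,n,k-1)A(\ell,n,k+1)}\sim\frac{\ell}{k}\ .
\end{equation}
\end{corollary}

The quantity $e^{nt}(eL(t)/k)^k$ is the prefactor $\mathscr{M}_\ell(t_n,\rho_n)$ of~\cite{Abd}, whose expansion for typical $k$ gives Theorems 1.1--1.3 of that article.

Heim and Neuhauser~\cite{HeimN} for $\ell=2$, and Abdesselam~\cite{AbdAC} for every $\ell$, conjectured that $A(\ell,n,k)$ is log-concave in $k$. Our second theorem settles this for $k\ge3$, apart from a finite set of triples. None of the three parameters is fixed here.

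\begin{theorem}\label{thm2}
There is an absolute constant $N_0$ such that
\[
A(\ell,n,k)^2\ge\left(1+\frac1k\right)A(\ell,n,k-1)\,A(\ell,n,k+1)
\]
whenever $\ell\ge2$, $3\le k\le n-1$ and $\max(\ell,n)\ge N_0$.
\end{theorem}

We do not compute $N_0$, and we leave open whether the finite exceptional set is empty. The index $k=2$ cannot be included, for any $\ell$.

\begin{theorem}\label{thm3}
Fix $\ell\ge2$. For $n\ge3$, we have
\[
\frac{A(\ell,n,2)^2}{A(\ell,n,1)A(\ell,n,3)}\ \asymp_\ell\ \Bigl(\sum_{d\mid n}\frac1d\Bigr)^{-1}\ .
\]
In particular, there is an integer $M_\ell$ such that log-concavity fails at $k=2$ whenever $M_\ell$ divides $n$.
\end{theorem}

This failure does not affect unimodality.

\begin{corollary}\label{cor2}
There is an absolute constant $N_1$ such that $(A(\ell,n,k))_{1\le k\le n}$ is unimodal for all $\ell\ge2$ and all $n\ge N_1$.
\end{corollary}

We write $x\ll y$ for $x=O(y)$, and $x\asymp y$ for $x\ll y\ll x$. The letters $c,C$ stand for positive constants which may change from line to line. Constants are absolute unless a dependence is indicated. A nonnegative sequence $(x_m)$ is called log-concave if its support is an interval and $x_m^2\ge x_{m-1}x_{m+1}$ for all $m$. We freely use two standard facts: such sequences satisfy $x_mx_{m+i+j}\le x_{m+i}x_{m+j}$ for $i,j\ge0$, and their convolutions are log-concave.

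\subsection{Definition of the quantities in the main theorems}\label{defsec}

For $m\ge1$ and ${\rm Re}\,\tau>0$, let
\[
b(m):=\sum_{\delta_1\cdots\delta_\ell=m}\delta_1^{\ell-2}\delta_2^{\ell-3}\cdots\delta_\ell^{-1}\ ,\qquad
L(\tau):=\sum_{m\ge1}b(m)e^{-m\tau}\ .
\]
In~\cite{Abd}, the function $L$ is called $Z^{[\ell]}_{\ell-1}$. For $t>0$, the probability law
\[
f(m):=\frac{b(m)e^{-mt}}{L(t)}\ ,\qquad m\ge1\ ,
\]
has mean $\mu:=-(\ln L)'(t)$ and variance $\sigma^2:=(\ln L)''(t)>0$. As $t$ goes from $0$ to $\infty$, the mean decreases from $\infty$ (see Lemma~\ref{Llem}) to $1$. Given $1\le k\le n-1$, the saddle point is the unique $t>0$ for which $\mu=n/k$.

The Stirling ratio is
\[
\Gamma^*(x):=\frac{\Gamma(x+1)}{\sqrt{2\pi x}\ (x/e)^x}=1+O\left(\frac1x\right)\ ,\qquad x\ge1\ .
\]

Finally, let $\xi_2,\ldots,\xi_\ell$ be independent positive integers with $\PP(\xi_j=d)=d^{-j}/\zeta(j)$, and let $D:=\xi_2\cdots\xi_\ell$. Take independent copies $D_1,D_2,\ldots$ of $D$, and define
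\[
G_k:=\gcd(D_1,\ldots,D_k)\ ,\qquad \sing_k(n):=\EE\bigl[G_k\,\one\{G_k\mid n\}\bigr]\ .
\]
The $p$-adic valuations $v_p(\xi_j)$, for all primes $p$ and all $j$, are independent geometric variables. With $\gamma(q):=\PP(q\text{ divides }D)$, this gives the Euler product
\begin{equation}\label{eulereq}
\sing_k(n)=\prod_p\ \sum_{a=0}^{v_p(n)}p^a\left(\gamma(p^a)^k-\gamma(p^{a+1})^k\right)\ .
\end{equation}
For $\ell=2$, it reduces to $\zeta(2k)^{-1}\sum_{d\mid n}d^{1-2k}$. We will also use
\[
\mathcal{Z}:=\zeta(2)\cdots\zeta(\ell)\ ,\qquad K:=\mathcal{Z}\,\Gamma(r)\ .
\]

\subsection{Outline of the approach}

The theorem of Bryan and Fulman~\cite{BryanF} (see also~\cite{ABDV}) states that
\[
\sum_{n\ge0}\sum_{k=0}^n\frac{A(\ell,n,k)}{n!}x^kz^n=\exp\Bigl(x\sum_{m\ge1}b(m)z^m\Bigr)\ .
\]
Hence $A(\ell,n,k)=\frac{n!}{k!}b_k(n)$, where $b_k$ is the $k$-fold additive convolution of $b$. Let $X$ have law $f$, let $S_j$ be a sum of $j$ independent copies of $X$, and put
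\[
P_j:=\PP(S_j=n)\ ,\quad \widehat f(\theta):=\EE e^{i\theta X}\ ,\quad
\chi(\theta):=e^{-i\mu\theta}\widehat f(\theta)\ ,\quad B:=\sigma\sqrt k\ .
\]
Then
\begin{equation}\label{Peq}
b_j(n)=e^{nt}L(t)^jP_j\ ,\qquad P_j=\frac1{2\pi}\int_{-\pi}^{\pi}\widehat f(\theta)^je^{-in\theta}\,\dd\theta\ .
\end{equation}
We use the saddle point of $(n,k)$ for all three indices $j=k-1,k,k+1$. Theorem~\ref{thm2} is the statement that
\begin{equation}\label{Qeq}
\mathscr{Q}:=\frac{k}{k+1}\times\frac{A(\ell,n,k)^2}{A(\ell,n,k-1)A(\ell,n,k+1)}
=\frac{b_k(n)^2}{b_{k-1}(n)b_{k+1}(n)}=\frac{P_k^2}{P_{k-1}P_{k+1}}
\end{equation}
is at least $1$.

There are two obstacles. First, $\widehat f$ has peaks near the rational multiples of $2\pi$. For bounded $k$ these contribute to the main term, which we compute by elementary means in \S\ref{arithsec}. For $k\to\infty$, however slowly, Parseval's identity shows that they are negligible. Second, for large $\ell$ the law $f$ can live on a very short interval, where the arithmetic fluctuations of $b$ do not average out. In \S\ref{saddlesec} we show that $f$ nevertheless obeys the estimates of a log-concave law, up to doubly logarithmic losses. Theorem~\ref{thm1} is proved in \S\ref{complsec}. In \S\ref{logsec} we prove Theorem~\ref{thm2}. The point there is that the losses are large only when $f$ is sharply concentrated compared to its mean, and the concentration then gains a power.

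\subsection{Related work}

Besides~\cite{Abd}, the closest results are two articles by Starr, both for $\ell=2$. In~\cite{StarrLD}, the modularity of the Dedekind eta function is used to get asymptotics when $k\to\infty$ and $k/n$ stays away from $1$. In~\cite{StarrSmall}, Starr finds the asymptotics for fixed $k$. He deduces that log-concavity fails infinitely often at $k=2$, and that it holds at each fixed $k\ge3$ once $n$ exceeds a threshold depending on $k$. The smallest counterexample for $\ell=k=2$ was determined by Charlton, Heim and Stumpenhusen~\cite{CHS}. For $\ell\ge3$, the small $k$ asymptotics are posed as an open problem in~\cite{StarrSmall}, and Li and Starr~\cite{LiS} raise the question of counterexamples. Theorems~\ref{thm1} and~\ref{thm3} answer both.

For fixed $\ell$ and fixed $n-k$, log-concavity for large $n$ is due to Tripathi~\cite{Tripathi}; see also~\cite{ABDV,Stump}. The limit $\ell\to\infty$ with $n,k$ fixed is studied in~\cite{AbdAC}. For $\ell=2$, Zhang~\cite{Zhang} proved a conjecture from~\cite{HongZ}: the sequence $n\mapsto b_k(n)$ is log-concave on an initial segment of length exponential in $k$. Combined with the identity (\ref{identeq}) below, this already yields the case $\ell=2$, $k\ge C\ln n$ of Theorem~\ref{thm2}.

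For typical $k$, formula (\ref{curveq}) appears in~\cite[\S6]{Abd}. It is derived there from an asymptotic equivalence, which controls $\ln A(\ell,n,k)$ only up to $o(1)$, while the second difference has order $1/k$. Proposition~\ref{gaussprop} supplies the additional estimate that this step requires.

Several of our tools are borrowed. The use of a single contour integral for this problem comes from~\cite{StarrLD}. When $k/n$ stays in a compact subset of $(0,1)$, it falls under the classical theory of large powers~\cite[\S VIII.8]{FlajoletS}. A formula uniform in $k$ for Stirling numbers, i.e., for $\ell=1$, was given by Temme~\cite{Temme}. Proposition~\ref{fewprop} is a quantitative extension of the induction in~\cite{StarrSmall}, which rests on a method of Halberstam. The use of Parseval's identity follows the proof of the local limit theorem for densities~\cite[\S XV.5]{Feller}, and the Fourier approach to log-concavity of high convolutions goes back to Odlyzko and Richmond~\cite{OdlyzkoR}.

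\section{Arithmetic estimates and the case of few orbits}\label{arithsec}

Factoring $m^{\ell-2}$ out of the definition of $b$ gives
\[
b(m)=m^{r-1}w(m)\ ,\qquad
w(m):=\sum_{\delta_2\cdots\delta_\ell\mid m}\delta_2^{-1}\delta_3^{-2}\cdots\delta_\ell^{-(\ell-1)}=\mathcal{Z}\,\sing_1(m)\ .
\]
Let $\varphi$ be Euler's totient function.

\begin{lemma}\label{wlem}
The following bounds hold with absolute constants.
\begin{enumerate}
\item[(a)] $1\le\sum_{d\mid m}\frac1d\le w(m)\ll m/\varphi(m)\ll\ln\ln(m+20)$.
\item[(b)] If $I\subset[1,N]$ consists of at most $H$ consecutive integers, then $\sum_{m\in I}w(m)^2\ll H+\sqrt N$.
\item[(c)] For $x>0$, we have $\PP(D>x)\le4/x$ and $\EE\min(D,x)\ll\ln(x+2)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
The lower bound in (a) comes from the terms with $\delta_3=\cdots=\delta_\ell=1$. Moreover,
\[
w(m)\le\prod_{p\mid m}\prod_{j\ge1}(1-p^{-j})^{-1}\le\frac{m}{\varphi(m)}\prod_{j\ge2}\zeta(j)\ ,
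\]
where the last product converges. The bound on $m/\varphi(m)$ is classical.

For (b), write $(m/\varphi(m))^2=\sum_{d\mid m}\alpha(d)$. The function $\alpha$ is multiplicative, supported on squarefree integers, and $\alpha(p)=(2p-1)/(p-1)^2$. Thus $\alpha(d)\ll d^{-1/2}$, and the sum over $I$ is $\ll\sum_{d\le N}d^{-1/2}(H/d+1)$.

For (c), note that $\PP(\xi_2>y)\le2/y$ for $y>0$, and that $\EE[\xi_3\cdots\xi_\ell]=\zeta(2)/\zeta(\ell)<2$. Conditioning on $\xi_3,\ldots,\xi_\ell$ gives the first bound, and integrating it gives the second.
\qed

\medskip
By (c), we have $\sum_{m\le x}w(m)=\mathcal{Z}\,\EE[D\lfloor x/D\rfloor]=\mathcal{Z}x+O(\ln(x+2))$. Partial summation then shows that, for all $x>0$,
\begin{equation}\label{sumbeq}
\sum_{m\le x}b(m)=K\,\frac{x^r}{r!}+O_\ell\left(x^{r-1}\ln(x+2)\right)\ .
\end{equation}

\begin{lemma}\label{Llem}
Fix $\ell$, let $t>0$ be small enough, and put $\varepsilon:=t\ln(1/t)$. Then
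\[
L(\tau)=K\tau^{-r}(1+O_\ell(\varepsilon))\qquad\text{for }|\tau-t|\le t/2\ .
\]
Moreover, $\mu=rt^{-1}(1+O_\ell(\varepsilon))$ and $\sigma^2=rt^{-2}(1+O_\ell(\varepsilon))$.
\end{lemma}

\noindent{\bf Proof:}
Insert (\ref{sumbeq}) in $L(\tau)=\tau\int_0^\infty e^{-\tau x}\sum_{m\le x}b(m)\,\dd x$. The last two claims follow from Cauchy's estimates for the logarithm of $L(\tau)\tau^r/K$.
\qed

\begin{proposition}\label{fewprop}
Fix $\ell$. For $n\ge2$ and $k\ge1$ with $k^2\ln n\le n$, we have
\[
b_k(n)=K^k\,\frac{n^{rk-1}}{\Gamma(rk)}\ \sing_k(n)\left(1+O_\ell\left(\frac{k^2(\ln n)^2}{n}\right)\right)\ .
\]
\end{proposition}

\noindent{\bf Proof:}
Constants in this proof depend on $\ell$. For integers $a,j,m\ge1$ and real $x$, let
\[
h_a(x):=\one\{x>0\}\frac{x^{a-1}}{(a-1)!}\ ,\qquad F_j(m):=h_{rj}(m)\,\sing_j(m)\ ,\qquad E_j:=F_j*F_1-F_{j+1}\ ,
\]
where $*$ is additive convolution of sequences. Since $b=KF_1$, the case $k=1$ is an identity, and we assume $k\ge2$. We first claim that, uniformly in $j\ge1$ and $1\le m\le n$,
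\begin{equation}\label{Ejeq}
|E_j(m)|\ll(\ln n)^2\,h_{r(j+1)-1}(m)\ .
\end{equation}
Write $G=G_j$, $D=D_{j+1}$, $G'=G_{j+1}=\gcd(G,D)$, and $u(x)=h_{rj}(x)h_r(m-x)$. Then
\[
F_j*F_1(m)=\EE\Bigl[GD\sum_{x\in\mathbb{Z}\,:\ G\mid x,\ D\mid m-x}u(x)\Bigr]\ .
\]
The inner sum vanishes unless $G,D\le m$ and $G'\mid m$. In that case, $x$ runs over one residue class modulo $GD/G'$. The function $u$ is unimodal, its integral is $h_{r(j+1)}(m)$, and the binomial theorem gives $\sup u\le h_{r(j+1)-1}(m)$. The inner sum is therefore
\[
\frac{G'}{GD}\,h_{r(j+1)}(m)+O\left(h_{r(j+1)-1}(m)\right)\ .
\]
It follows that
\begin{align*}
|E_j(m)|\ll{}&h_{r(j+1)-1}(m)\ \EE\min(G,m)\ \EE\min(D,m)\\
&+h_{r(j+1)}(m)\ \EE\bigl[G'\,\one\{G'\mid m\}\one\{\max(G,D)>m\}\bigr]\ .
\end{align*}
We have $G'\one\{G'\mid m\}\le\min(G,D,m)$, the variables $G,D$ are independent, and $G\le D_1$. By Lemma~\ref{wlem}(c), the last expectation is $\ll(\ln n)/m$. As $h_a(m)/m\le h_{a-1}(m)$ for $a\ge2$, we get (\ref{Ejeq}).

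Next, take $y=C\ln n$ with $C$ large. For all real $x$ and all $a\ge1$, we have
\begin{equation}\label{shifteq}
\sum_{m=1}^nF_1(m)\,h_a(x-m)\le h_{a+r}(x+y)\ .
\end{equation}
For $a=1$, this follows from (\ref{sumbeq}) and $(x+y)^r\ge x^r+rx^{r-1}y$ when $0<x\le n$, from monotonicity when $x>n$, and it is trivial when $x\le0$. Repeated integration in $x$ gives the general case.

Now apply (\ref{Ejeq}), and then (\ref{shifteq}) repeatedly, to the telescoping sum
\[
F_1^{*k}-F_k=\sum_{j=1}^{k-1}E_j*F_1^{*(k-1-j)}\ .
\]
The result is
\[
|F_1^{*k}(n)-F_k(n)|\ll k(\ln n)^2h_{rk-1}(n+ky)
\ll\frac{k^2(\ln n)^2}{n}\,e^{rk^2y/n}\,h_{rk}(n)\ .
\]
The exponential is bounded, and $\sing_k(n)\ge\PP(D_1=1)=1/\mathcal{Z}$.
\qed

\medskip
To use this for log-concavity, we need numerical control of the singular series.

\begin{lemma}\label{singlem}
For each $\ell$, there are numbers $\eta_k\ll(3/7)^k$, $k\ge2$, such that $|\ln\sing_k(n)|\le\eta_k$ for all $n$, and
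\[
\eta_{k-1}+2\eta_k+\eta_{k+1}<\frac{\min(r,2)}{k}\qquad\text{for all }k\ge3\ .
\]
\end{lemma}

\noindent{\bf Proof:}
We have $\gamma(p)=1-\prod_{j=2}^\ell(1-p^{-j})\le\frac1{p(p-1)}$. Since $\prod_{j\ge2}(1-2^{-j})\ge\frac34\cdot\frac78\cdot\frac78>\frac47$, we also have $\gamma(2)\le\frac37$. The valuation $v_p(D)$ is a sum of independent geometric variables, so its law and its sequence of tails are log-concave. Hence $\gamma(p^a)\le\gamma(p)^a$. For $k\ge2$, the factor at $p$ in (\ref{eulereq}) is at least $1-\gamma(p)^k$, and at most
\[
1+\sum_{a\ge1}(p^a-p^{a-1})\gamma(p^a)^k\le1+\frac{(p-1)\gamma(p)^k}{1-p\gamma(p)^k}\ .
\]
We may thus take
\[
\eta_k:=\sum_p\frac{(p-1)\gamma(p)^k}{1-p\gamma(p)^k}\ .
\]
Raising $k$ by one multiplies the term at $p$ by at most $\gamma(p)$, so $\eta_{k+1}\le\frac37\eta_k$. The term of an odd prime in $\eta_2$ is at most $\frac{p-1}{p^2(p-1)^2-p}\le(p-1)^{-3}$. Together, these terms contribute at most
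\[
\frac2{33}+\frac4{395}+\frac6{1757}+\sum_{j\ge5}\frac1{(2j)^3}<0.08\ .
\]
Therefore $\eta_2<\frac9{31}+0.08<0.38$, $\eta_3<\frac{27}{289}+\frac{0.08}6<0.11$ and $\eta_4<0.05$, which gives $\eta_2+2\eta_3+\eta_4<\frac23$. If $r=1$, then $\gamma(2)=\frac14$, and the three bounds become $0.16$, $0.04$ and $0.01$, which gives $\eta_2+2\eta_3+\eta_4<\frac13$. This proves the inequality for $k=3$. It propagates to all $k$ because $\frac37<\frac k{k+1}$.
\qed

\begin{proposition}\label{fixedprop}
For fixed $\ell\ge2$ and fixed $k\ge3$, we have $\liminf_{n\to\infty}\mathscr{Q}>1$.
\end{proposition}

\noindent{\bf Proof:}
For fixed $k\ge2$, Proposition~\ref{fewprop} gives
\begin{equation}\label{Qfixedeq}
\mathscr{Q}\sim\frac{\sing_k(n)^2}{\sing_{k-1}(n)\sing_{k+1}(n)}\times\prod_{j=0}^{r-1}\frac{rk+j}{rk-r+j}\ .
\end{equation}
The factor $j=0$ equals $\frac k{k-1}$, and every other factor is at least $\frac{k+1}k$. The logarithm of the product over $j$ thus exceeds $\min(r,2)/k$, and Lemma~\ref{singlem} concludes.
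\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm3}:}
By Lemma~\ref{singlem}, both $\sing_2(n)$ and $\sing_3(n)$ are $\asymp1$. So (\ref{Qfixedeq}) with $k=2$ gives $\mathscr{Q}\asymp_\ell1/w(n)$. Lemma~\ref{wlem}(a) and the inequality $n/\varphi(n)\le\zeta(2)\sum_{d\mid n}1/d$ show that $w(n)\asymp\sum_{d\mid n}1/d$. Since the harmonic series diverges, a large enough factorial can serve as $M_\ell$.
\qed

\section{Saddle point estimates uniform in $\ell$}\label{saddlesec}

In this section, $\ell\ge2$ and $t>0$ are arbitrary, and no constant depends on them.

\subsection{The reference law}

Let $g$ be the probability law on the positive integers proportional to $m^{r-1}e^{-tm}$. It is log-concave, and
\[
f=\frac{wg}{\overline w}\ ,\qquad \overline w:=\sum_mw(m)g(m)\ge1\ .
\]
We extend $f,g,w$ by zero to $\mathbb{Z}$. Choose a point $m_0$ where $g$ is maximal, and define
\[
s:=\frac1{g(m_0)}\ ,\qquad\kappa:=1-\frac1s\ ,\qquad R:=\min(r,m_0)\ ,\qquad\Lambda:=\ln\ln(R+20)>1\ .
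\]
Thus $s$ measures the width of $g$, and $\kappa$ is its mass away from $m_0$. The parameter $\Lambda$ will bound the effect of the weight $w$.

\begin{lemma}\label{glem}
The law $g$ has the following properties.
\begin{enumerate}
\item[(a)] $s\,g(m)\ge\sum_{j\ge m}g(j)$ for $m\ge m_0$, and $s\,g(m)\ge\sum_{j\le m}g(j)$ for $m\le m_0$.
\item[(b)] For $j\ge1$, we have $g(m_0\pm j)\le\kappa^j$ and $g(m_0\pm j)\le4\kappa s^{-1}e^{-j/(2s)}$.
\item[(c)] $1-|\widehat g(\theta)|\gg\kappa\min(1,s^2\theta^2)$ for $|\theta|\le\pi$.
\item[(d)] $\kappa\ge e^{-t}$ and $m_0\le2Rs$. If $r\ge2$, then $s\ll m_0/\sqrt R$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
In (a) and (b) we treat the right of $m_0$, the other side being identical. For (a), sum $g(m_0)g(m+j)\le g(m)g(m_0+j)$ over $j\ge0$.

By (a), the tail $T(m)=\sum_{j\ge m}g(j)$ satisfies $T(m+1)\le\kappa T(m)$ for $m\ge m_0$. So $T(m_0+j)\le\kappa^j$, which proves the first bound in (b). If $s\le2$, the second follows from $\kappa^j\le\kappa2^{1-j}$. If $s>2$, it suffices to show $g(m_0+j)\le2s^{-1}e^{-j/(2s)}$. This is clear for $j\le s$. For $j>s$, monotonicity gives $\frac j2g(m_0+j)\le T(m_0+\lceil j/2\rceil)\le e^{-j/(2s)}$.

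For (c), we use
\begin{equation}\label{coseq}
1-|\widehat g(\theta)|^2=\sum_{m,m'}g(m)g(m')\bigl(1-\cos((m-m')\theta)\bigr)\ .
\end{equation}
If $s<4$, then by (a) a neighbor of $m_0$ has mass at least $\kappa/8$, so (\ref{coseq}) is $\gg\kappa\theta^2$. Suppose $s\ge4$. The total variation of the sequence $g$ is $2/s$, so $|1-e^{i\theta}||\widehat g(\theta)|\le2/s$. Hence $|\widehat g(\theta)|\le\frac12$ for $2\pi/s\le|\theta|\le\pi$. For $0<|\theta|<2\pi/s$, pick an integer $N$ with $2\pi/s\le N|\theta|\le4\pi/s$. From (\ref{coseq}) and $1-\cos Nx\le N^2(1-\cos x)$, we get $1-|\widehat g(\theta)|^2\ge\frac34N^{-2}\gg s^2\theta^2$.

For (d), summing $g(m_0+j)\ge s^{-1}e^{-tj}$ over $j\ge0$ gives $s^{-1}\le1-e^{-t}\le t$, and in particular $\kappa\ge e^{-t}$. If $m_0\ge2$, then $g(m_0)\ge g(m_0-1)$ forces $t\le(r-1)/(m_0-1)\le2r/m_0$. So $m_0\le2rs$, which also holds if $m_0=1$. Since $s\ge1$, this proves $m_0\le2Rs$.

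Finally, let $r\ge2$ and $q=2+\lceil m_0/\sqrt r\rceil$. The second difference of $\ln g$ at $m\ge2$ is at most $-(r-1)/m^2$, and $m_0+q\le2q\sqrt r$. Therefore
\[
s\,g(m_0\pm q)\le\exp\left(-\binom q2\frac{r-1}{(m_0+q)^2}\right)\le e^{-1/32}\ .
\]
By log-concavity, $s\,g(m_0\pm jq)\le e^{-j/32}$ for all $j\ge0$. Summing $g$ in blocks of length $q$ gives $s\ll q\ll m_0/\sqrt R$.
\qed

\subsection{Restoring the arithmetic weight}

The key estimate is that, for all integers $j\ge1$,
\begin{equation}\label{keyeq}
\sum_{|m-m_0|\le js}w(m)^2\ll j^2s\Lambda^2\ .
\end{equation}
If $m_0\le s^2$, this follows from Lemma~\ref{wlem}(b). Otherwise, $m_0\le2Rs\le2R\sqrt{m_0}$, so $m_0\le4R^2$. Every $m$ in the sum is then at most $8jR^2$, and Lemma~\ref{wlem}(a) gives $w(m)^2\ll j\Lambda^2$. This proves (\ref{keyeq}). Below, $\|\cdot\|_2$ is the norm of square-summable sequences.

\begin{lemma}\label{flem}
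The law $f$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_mw(m)^2g(m)\ll\Lambda^2$, and $g/\Lambda\ll f\le wg$.
\item[(b)] $\EE|X-\mu|^a\ll\EE|X-m_0|^a\ll\Lambda\kappa s^a$ for $a=1,2,3$.
\item[(c)] $\|f\|_2\ll\Lambda s^{-1/2}$ and $\|(m-\mu)f(m)\|_2\ll\Lambda^2\kappa s^{1/2}$.
\item[(d)] $|\widehat f(\theta)|\le\exp\left(-c\kappa\Lambda^{-1}\min(1,s^2\theta^2)\right)$ for $|\theta|\le\pi$.
\item[(e)] $\kappa s^2/\Lambda\ll\sigma^2\ll\Lambda\kappa s^2$ and $\mu\gg s/\Lambda$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
Split the integers $m\ne m_0$ into the shells $(j-1)s<|m-m_0|\le js$. Lemma~\ref{glem}(b) and (\ref{keyeq}) give, for $0\le a\le3$,
\begin{equation}\label{shelleq}
\sum_{m\ne m_0}|m-m_0|^ag(m)\ll\kappa s^a\ ,\qquad
\sum_{m\ne m_0}|m-m_0|^aw(m)^2g(m)\ll\Lambda^2\kappa s^a\ .
\end{equation}
Also $w(m_0)^2g(m_0)\ll\Lambda^2$ by (\ref{keyeq}). This proves the first claim in (a), and the rest of (a) follows since $1\le\overline w\ll\Lambda$ by the Cauchy-Schwarz inequality. The same inequality applied to (\ref{shelleq}) gives the second bound in (b). The first holds because $|\mu-m_0|^a\le\EE|X-m_0|^a$.

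For (c), we have $f^2\le s^{-1}w^2g$ everywhere, and $f^2\le4\kappa s^{-1}w^2g$ away from $m_0$. So $\|f\|_2^2\ll\Lambda^2/s$ and $\|(m-m_0)f(m)\|_2^2\ll\Lambda^2\kappa^2s$. Now use $|\mu-m_0|\ll\Lambda\kappa s$.

The sequence $f-g/\overline w$ is nonnegative, with sum $1-1/\overline w$. Hence $|\widehat f|\le1-(1-|\widehat g|)/\overline w$, and (d) follows from Lemma~\ref{glem}(c).

Letting $\theta\to0$ in (d) gives the lower bound on $\sigma^2$, and the upper bound is in (b). Lastly, $g\le1/s$ implies that $g$ gives mass at least $\frac12$ to $\{m>s/2\}$. By (a), $\mu\gg s/\Lambda$.
\qed

\subsection{Minor arc estimates}

The effective number of summands in $S_k$ is
\[
\nu:=k\kappa\ .
\]
Let $k\ge4$ and $0<\delta\le1$. In the integral below, bound $k-3$ factors by Lemma~\ref{flem}(d), and integrate the other two using $\int_{-\pi}^\pi|\widehat f|^2=2\pi\|f\|_2^2\ll\Lambda^2/s$. Since $B\ll s\sqrt{\Lambda\nu}$, we obtain
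\begin{equation}\label{minoreq}
B\int_{\delta/s\le|\theta|\le\pi}|\widehat f(\theta)|^{k-1}\,\dd\theta\ll\Lambda^{5/2}\nu^{1/2}\exp\left(-\frac{c\,\delta^2\nu}{\Lambda}\right)\ .
\end{equation}
The width $s$, which can be arbitrarily large compared to $k$, has cancelled.

\section{Completion of the proof of the asymptotic formula}\label{complsec}

On the major arc, we compare $S_k$ to a gamma or a Poisson variable by means of the next lemma.

\begin{lemma}\label{complem}
Let $\psi_0,\psi_1$ be analytic and bounded by $C_0$ on the disc $|x|<\rho$, both of the form $-x^2/2+O(x^3)$ at the origin, and suppose $|\psi_1-\psi_0|\le\varepsilon$ on that disc. If $\delta>0$ is small enough in terms of $\rho,C_0$, then for all $N\ge1$,
\[
\sqrt N\int_{-\delta}^{\delta}\left(e^{N\psi_1(x)}-e^{N\psi_0(x)}\right)\dd x=O_{\rho,C_0}\left(\frac\varepsilon N\right)\ .
\]
\end{lemma}

\noindent{\bf Proof:}
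Let $\psi_y=(1-y)\psi_0+y\psi_1$ for $0\le y\le1$. On $[-\delta,\delta]$, Cauchy's estimates give $\psi_1-\psi_0=ax^3+O(\varepsilon x^4)$ with $a=O(\varepsilon)$, as well as $|\psi_y+x^2/2|\le C|x|^3\le x^2/4$. Thus $e^{N\psi_y}=e^{-Nx^2/2}+O(N|x|^3e^{-Nx^2/4})$. Since $x^3e^{-Nx^2/2}$ is odd,
\[
\left|\frac{\dd}{\dd y}\int_{-\delta}^\delta e^{N\psi_y}\,\dd x\right|
\ll N\varepsilon\int_{\mathbb{R}}(x^4+Nx^6)e^{-Nx^2/4}\,\dd x\ll\varepsilon N^{-3/2}\ .
\]
Integrating over $y$ finishes the proof.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}:}
Here $\ell$ is fixed, constants may depend on it, and we may assume $n$ is large. In particular, $\Lambda\asymp1$. By (\ref{Peq}), we must show that
\begin{equation}\label{goaleq}
\mathscr{I}:=B\sqrt{2\pi}\,P_k=\frac B{\sqrt{2\pi}}\int_{-\pi}^\pi\chi(\theta)^k\,\dd\theta
=\frac{\sing_k(n)}{\Gamma^*(rk)\Gamma^*(n-k)}\left(1+O\left(\frac{(\ln n)^4}n\right)\right)\ .
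\end{equation}

We first record the behavior for large $t$. With $z=e^{-t}$, we have $L(t)=ze^{H(z)}$, where $H(z)=b(2)z+O(z^2)$ is analytic near $0$. So $\mu-1$ and $\sigma^2$ are both $b(2)z+O(z^2)$, and
\[
\log\chi(\theta)=H(ze^{i\theta})-H(z)-i(\mu-1)\theta\ .
\]
Since $k(\mu-1)=n-k$, we get, for $t$ large and $|{\rm Im}\,\theta|\le1$,
\begin{equation}\label{poisseq}
k\log\chi(\theta)=(n-k)\left(e^{i\theta}-1-i\theta+O(z)\right)\ ,\qquad B^2=(n-k)(1+O(z))\ .
\end{equation}
The positive continuous function $1-1/\mu$ tends to $1$ as $t\to0$, and is $\sim b(2)e^{-t}$ as $t\to\infty$. Also $e^{-t}\le\kappa\le1-g(1)\ll e^{-t}$. Therefore, for all $1\le k\le n-1$,
\begin{equation}\label{nueq}
\kappa\asymp e^{-t}\asymp\frac{n-k}n\ ,\qquad\nu\asymp\min(k,n-k)\ ,\qquad B^2\asymp\nu s^2\ .
\end{equation}
Let $C_1$ be a large constant, to be chosen in the first case.

\medskip
\noindent\underline{1st case:} Assume $\min(k,n-k)\ge C_1\ln n$. Fix a small $t_0$ and a large $t_1$, and set
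\[
\begin{array}{lll}
N:=rk\ ,&\psi_0(x):=-\log(1-ix)-ix\ ,&\text{if }t\le t_1\ ,\\[2pt]
N:=n-k\ ,&\psi_0(x):=e^{ix}-1-ix\ ,&\text{if }t>t_1\ .
\end{array}
\]
In both situations $N\asymp\nu$, and the other one of the two numbers $rk$, $n-k$ is $\asymp n$. Let $\lambda:=\sqrt N/B\asymp1/s$ and
\[
\psi_1(x):=\frac kN\log\chi(\lambda x)=-\frac{x^2}2+O(x^3)\ .
\]
We claim that, on a disc of fixed radius, $\psi_1$ is analytic and bounded, and $\psi_1-\psi_0=O(N(\ln n)/n)$.
\begin{itemize}
\item If $t\le t_0$, use $\chi(\theta)=e^{-i\mu\theta}L(t-i\theta)/L(t)$ and Lemma~\ref{Llem}. With $\varepsilon=t\ln(1/t)$, we get $\lambda=t(1+O(\varepsilon))$ and $\psi_1-\psi_0=O(\varepsilon)$ for $|x|\le\frac14$. Here $t\asymp N/n$.
\item If $t>t_1$, then (\ref{poisseq}) gives $\lambda=1+O(z)$ and $\psi_1-\psi_0=O(z)$ for $|x|\le\frac14$. Here $z\asymp N/n$.
\item If $t_0<t\le t_1$, then $N\asymp n$ and only boundedness is needed. It holds by compactness, since $L$ has no zero in a complex neighborhood of $[t_0,t_1]$.
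\end{itemize}
Fix $\delta>0$ so small that Lemma~\ref{complem} applies and $\delta\lambda\le1/s$. Substitute $\theta=\lambda x$ on $|\theta|\le\delta\lambda$, and use (\ref{minoreq}) elsewhere. This gives
\[
\mathscr{I}=\sqrt{\frac N{2\pi}}\int_{-\delta}^\delta e^{N\psi_0(x)}\,\dd x+O\left(\frac{\ln n}n+e^{-cN}\right)\ .
\]
Fourier inversion for the gamma and Poisson laws reads, for integers $N\ge2$,
\[
\int_{\mathbb{R}}\frac{e^{-iNx}}{(1-ix)^N}\frac{\dd x}{2\pi}
=\int_{-\pi}^\pi e^{N(e^{ix}-1-ix)}\frac{\dd x}{2\pi}
=\frac{N^Ne^{-N}}{N!}=\frac1{\sqrt{2\pi N}\ \Gamma^*(N)}\ .
\]
In both integrals, the region $|x|>\delta$ contributes $O(e^{-cN})$. The constants $c$ do not depend on $C_1$, so for $C_1$ large we obtain $\mathscr{I}=1/\Gamma^*(N)+O((\ln n)/n)$. The other Stirling ratio is $1+O(1/n)$, and so is $\sing_k(n)$ by Lemma~\ref{singlem}. This proves (\ref{goaleq}).

\medskip
\noindent\underline{2nd case:} Assume $N:=n-k<C_1\ln n$. By (\ref{poisseq}) and (\ref{nueq}),
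\[
\chi(\theta)^k=e^{N(e^{i\theta}-1-i\theta)}+O(N^2/n)
\]
on $[-\pi,\pi]$, and $B=\sqrt N(1+O(N/n))$. Hence $\mathscr{I}=1/\Gamma^*(N)+O(N^{5/2}/n)$. Both $\Gamma^*(rk)$ and $\sing_k(n)$ are $1+O(1/n)$, and (\ref{goaleq}) follows.

\medskip
\noindent\underline{3rd case:} Assume $k<C_1\ln n$. Lemma~\ref{Llem} applies with $\varepsilon\ll k(\ln n)/n$, and gives
\[
nt=rk(1+O(\varepsilon))\ ,\qquad B=\frac{\sqrt{rk}}t(1+O(\varepsilon))\ ,\qquad L(t)^k=K^kt^{-rk}(1+O(k\varepsilon))\ .
\]
By (\ref{Peq}) and Proposition~\ref{fewprop},
\[
\mathscr{I}=\sqrt{2\pi rk}\ \frac{(nt)^{rk-1}e^{-nt}}{\Gamma(rk)}\ \sing_k(n)\left(1+O\left(\frac{k^2(\ln n)^2}n\right)\right)\ .
\]
Replacing $nt$ by $rk$ costs a factor $1+O(k\varepsilon)$, and turns the main term into $\sing_k(n)/\Gamma^*(rk)$. Since $\Gamma^*(n-k)=1+O(1/n)$, we again have (\ref{goaleq}).
\qed

\section{Log-concavity}\label{logsec}

We now consider a sequence of triples $(\ell,n,k)$ with $\ell\ge2$ and $3\le k\le n-1$. Each triple has its saddle point $t$, and the associated parameters $m_0,s,\kappa,R,\Lambda,\nu$ from \S\ref{saddlesec}. Limits are taken along the sequence. Constants may depend on the sequence but not on the term, and in particular not on $\ell$.

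\subsection{The Gaussian regime}

\begin{proposition}\label{gaussprop}
Suppose $\nu/\Lambda^9\to\infty$, and let $\beta:=\mu/B$. Then $\mathscr{Q}>1$ eventually. If moreover $\beta\to0$, then $\ln\mathscr{Q}\sim\beta^2$.
\end{proposition}

\noindent{\bf Proof:}
Note that $k\ge\nu\to\infty$. Let $\Psi(u):=\chi(u/B)^{k-1}$. By (\ref{Peq}) and $n=k\mu$, we have, for $j=0,1,2$,
\begin{equation}\label{threeeq}
2\pi BP_{k-1+j}=\int_{|u|\le\pi B}\Psi(u)\,e^{-i\beta u}\,\widehat f(u/B)^j\,\dd u\ .
\end{equation}

We first study $\Psi$ on the major arc $|u|\le B/s$. By Lemma~\ref{flem}, $B/s\gg\sqrt{\nu/\Lambda}\to\infty$ and
\[
\epsilon:=\frac{\EE|X-\mu|^3}{\sigma^3\sqrt k}\ll\Lambda^{5/2}\nu^{-1/2}=o(\Lambda^{-2})\ .
\]
Taylor's formula gives $\chi(u/B)=1-u^2/(2k)+O(\epsilon|u|^3/k)$, so $\Psi(u)\to e^{-u^2/2}$ pointwise. With $X'$ an independent copy of $X$, it also gives
\[
|\chi(u/B)|^2=\EE\cos\frac{u(X-X')}B\le1-\frac{u^2}k+\frac{4\epsilon|u|^3}{3k}\ .
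\]
Hence $|\Psi(u)|\le e^{-u^2/8}$ for $|u|\le3/(8\epsilon)$. On the rest of the major arc, Lemma~\ref{flem}(d) and (e) give $|\Psi(u)|\le e^{-cu^2/\Lambda^2}$. This is eventually at most $e^{-|u|}$ there, because $\epsilon\Lambda^2\to0$. So $|\Psi|$ is dominated on the major arc by $e^{-u^2/8}+e^{-|u|}$.

By Lemma~\ref{flem}(e), we have $\beta^{-2}\ll\Lambda^3\nu$. Since $\Lambda\le\nu^{1/9}$ eventually, (\ref{minoreq}) implies
\begin{equation}\label{taileq}
(1+\beta^{-2})\int_{B/s\le|u|\le\pi B}|\Psi(u)|\,\dd u\ll\nu^3\exp(-c\nu^{8/9})\longrightarrow0\ .
\end{equation}

Write $\widehat f(u/B)=e^{i\beta u}\chi(u/B)$ in (\ref{threeeq}). By the above, $\Psi(u)\chi(u/B)^j\one\{|u|\le\pi B\}$ converges in $L^1(\mathbb{R})$ to $e^{-u^2/2}$. Therefore
\[
B\sqrt{2\pi}\,P_k=1+o(1)\ ,\qquad B\sqrt{2\pi}\,P_{k\pm1}=e^{-\beta^2/2}+o(1)\ .
\]
This proves $\mathscr{Q}>1$ eventually, along any subsequence on which $\beta$ stays away from $0$.

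It remains to treat $\beta\to0$. For $j=0,1,2$, let
\[
J_j:=\int_{|u|\le\pi B}\Psi(u)\,e^{-i\beta u}\,\Phi(u)^j\,\dd u\ ,\qquad\Phi(u):=\frac{\widehat f(u/B)-1}\beta\ .
\]
Substituting $\widehat f(u/B)=1+\beta\Phi(u)$ in (\ref{threeeq}) yields the exact identity
\[
(2\pi B)^2\left(P_k^2-P_{k-1}P_{k+1}\right)=\beta^2\left(J_1^2-J_0J_2\right)\ .
\]
Since $\EE|X|=\mu$, we have $|\Phi(u)|\le\min(|u|,2/\beta)$. Since $\EE X^2=\mu^2+\sigma^2$, we also have
\[
\Phi(u)=iu+O\left(u^2\left(\beta+\frac1{k\beta}\right)\right)\ ,\qquad\frac1{k\beta}\ll\Lambda^{3/2}\nu^{-1/2}\to0\ .
\]
Dominated convergence and (\ref{taileq}) give $J_j\to\int_{\mathbb{R}}(iu)^je^{-u^2/2}\,\dd u$, so $J_1^2-J_0J_2\to2\pi$. As $(2\pi BP_k)^2\to2\pi$ too, we conclude that $1-1/\mathscr{Q}\sim\beta^2$.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}:}
Lemma~\ref{Llem} gives $\sigma\sim\mu/\sqrt r=n/(k\sqrt r)$. Then (\ref{starreq}) follows from Theorem~\ref{thm1}, Lemma~\ref{singlem} and Stirling's formula. By (\ref{nueq}), $\nu\to\infty$, while $\Lambda$ is bounded and $\beta^2\sim r/k$. So Proposition~\ref{gaussprop} and (\ref{Qeq}) give (\ref{curveq}).
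\qed

\subsection{The concentrated regime}

In this regime we do not look for a limit law. We show instead that adding or removing one summand moves $S_k$ far beyond the scale of its fluctuations.

\begin{proposition}\label{concprop}
If $R\to\infty$ and $\nu\ll\Lambda^9$, then $\mathscr{Q}\to\infty$.
\end{proposition}

\noindent{\bf Proof:}
We will show that
\begin{equation}\label{twoeq}
sP_{k\pm1}\ll\Lambda^{12}R^{-1/2}\ ,\qquad sP_k\ge\exp(-C\Lambda^{11})\ .
\end{equation}
This suffices, since $\Lambda^{11}=o(\ln R)$.

Let $k'=k\pm1$. By symmetry among the summands,
\[
(n-k'\mu)P_{k'}=k'\sum_m(m-\mu)f(m)\,f^{*(k'-1)}(n-m)\ .
\]
We have $|n-k'\mu|=\mu$. The hypothesis $k\ge3$ ensures $k'-1\ge1$, so $\|f^{*(k'-1)}\|_2\le\|f\|_2$. The Cauchy-Schwarz inequality and Lemma~\ref{flem}(c) give $\mu P_{k'}\ll\nu\Lambda^3\ll\Lambda^{12}$. By Lemmas~\ref{flem}(b) and~\ref{glem}(d), $|\mu-m_0|\ll\Lambda m_0/\sqrt R=o(m_0)$, and so $\mu\gg s\sqrt R$. This proves the first half of (\ref{twoeq}).

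For the second half, use Lemma~\ref{flem}(b) to fix an absolute constant $c_0\in(0,\frac13]$ such that $\kappa\le c_0/\Lambda$ implies $\EE|X-m_0|\le\frac12$.

\medskip
\noindent\underline{1st case:} Assume $\kappa\le c_0/\Lambda$, so that $s\le\frac32$ and $s\kappa\le\frac12$. Then
\[
f(m_0)\ge1-\EE|X-m_0|\ge e^{-C\Lambda\kappa}\ .
\]
Write $n-km_0=\omega q$, with $\omega=\pm1$ and $q\ge0$. We have $q=k|\mu-m_0|\le k/2$ and $q\ll\Lambda\nu$. For $j\ge1$, log-concavity gives $g(m_0+\omega j)\le(s\kappa)^{j-1}g(m_0+\omega)$, and (\ref{keyeq}) gives $w(m_0+\omega j)\ll j\Lambda$. Hence, by Lemma~\ref{flem}(a),
\[
\frac qk\le\sum_{j\ge1}jf(m_0+\omega j)\ll\Lambda\,g(m_0+\omega)\ll\Lambda^2f(m_0+\omega)\ .
\]
Keep only the outcomes where $q$ summands equal $m_0+\omega$ and the others equal $m_0$. Using $\binom kq\ge(k/q)^q$ when $q\ge1$, we find
\[
P_k\ge\binom kqf(m_0+\omega)^qf(m_0)^{k-q}\ge(c\Lambda^{-2})^q\,e^{-C\Lambda\nu}\ge\exp(-C\Lambda^{11})\ .
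\]

\medskip
\noindent\underline{2nd case:} Assume $\kappa>c_0/\Lambda$, so that $k\ll\Lambda^{10}$. Let $d:=\frac14\EE|X-\mu|$. From $\sigma^4\le\EE|X-\mu|\ \EE|X-\mu|^3$ and Lemma~\ref{flem}, we get $d\gg\kappa s\Lambda^{-3}\gg s\Lambda^{-4}$. Next,
\[
2d=\EE\max(X-\mu,0)\le d+\sigma\,\PP(X\ge\mu+d)^{1/2}\ .
\]
Thus $\PP(X\ge\mu+d)\ge d^2/\sigma^2\gg\Lambda^{-9}$, and likewise $\PP(X\le\mu-d)\gg\Lambda^{-9}$. By Lemma~\ref{flem}(a) and the Cauchy-Schwarz inequality, both half-lines have mass $\gg\Lambda^{-20}$ for $g$. Lemmas~\ref{glem}(a) and~\ref{flem}(a) now give
\[
f(m)\gg\Lambda^{-21}s^{-1}\qquad\text{for }\lfloor\mu-d\rfloor\le m\le\lceil\mu+d\rceil\ .
\]
Start from a $k$-tuple with entries in $\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ and sum $n$. Add an integer from $[0,d/k]$ to each of the first $k-1$ entries, and subtract the total from the last one. This produces at least $(d/k)^{k-1}$ tuples with sum $n$ and with all entries in the above interval. Therefore
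\[
sP_k\ge\left(\frac d{ks}\right)^{k-1}\left(c\Lambda^{-21}\right)^k\ge\exp(-C\Lambda^{11})\ ,
\]
and (\ref{twoeq}) is proved.
\qed

\subsection{The Poisson regime}

\begin{proposition}\label{poissprop}
If $R$ and $\nu$ are bounded and $k\to\infty$, then $\mathscr{Q}>1$ along a subsequence.
\end{proposition}

\noindent{\bf Proof:}
Here $\kappa=O(1/k)$ and $s\to1$, so $m_0\le2Rs$ is bounded. Lemma~\ref{glem}(b) and (\ref{keyeq}) give $f(m_0\pm j)\ll j\kappa^j$, whence $\sum_{j\ge2}jf(m_0\pm j)=O(k^{-2})$. Pass to a subsequence on which $m_0$ is constant and $kf(m_0\pm1)\to\lambda_\pm\in[0,\infty)$. The integer $q:=n-km_0=k(\mu-m_0)$ converges to $\lambda_+-\lambda_-$, so it is eventually equal to that number. Also,
\[
\EE e^{i\theta(X-m_0)}=1+\frac{\lambda_+(e^{i\theta}-1)+\lambda_-(e^{-i\theta}-1)+o(1)}k\ .
\]
Let $u,v$ be the Poisson laws of parameters $\lambda_+,\lambda_-$, extended by zero to $\mathbb{Z}$, and let $y(j):=\sum_au(j+a)v(a)$. For $k'=k-1,k,k+1$, the law of $S_{k'}-k'm_0$ converges to $y$. Hence $P_k\to y(q)$ and $P_{k\pm1}\to y(q\mp m_0)$.

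The law $y$ is log-concave, so it suffices to prove $y(q)^2>y(q-1)y(q+1)$. Exchanging $u$ and $v$ if needed, we may assume $q\ge0$. Then $\lambda_+\ge q$, so $u(q)>0$. The Cauchy-Binet formula expresses $y(q)^2-y(q-1)y(q+1)$ as
\[
\sum_{a<a'}
\begin{vmatrix}u(q+a)&u(q+a')\\u(q+a+1)&u(q+a'+1)\end{vmatrix}
\times
\begin{vmatrix}v(a)&v(a')\\v(a+1)&v(a'+1)\end{vmatrix}\ .
\]
All these determinants are nonpositive, by log-concavity. The term $(a,a')=(-1,0)$ equals $\left(u(q)^2-u(q-1)u(q+1)\right)v(0)^2$, which is positive.
\qed

\subsection{Conclusion}

\noindent{\bf Proof of Theorem \ref{thm2}:}
If the theorem is false, there is an infinite sequence of distinct triples with $3\le k\le n-1$ and $\mathscr{Q}<1$. We apply the last three propositions to its subsequences. Proposition~\ref{gaussprop} shows that $\nu/\Lambda^9$ is bounded. Proposition~\ref{concprop} then shows that $R$ is bounded, and hence so is $\nu$. By Proposition~\ref{poissprop}, $k$ is bounded, and we may assume it is constant. By Proposition~\ref{fixedprop}, each value of $\ell$ occurs only finitely often, so $\ell\to\infty$.

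As $R$ is bounded, we now have $m_0=R$ eventually. By Lemmas~\ref{glem}(d) and~\ref{flem}(b), $s$ and $\mu$ are bounded, so we may also assume that $n=k\mu$ is constant. For $2\le m\le n$, Lemma~\ref{wlem}(a) gives
\[
\frac{b(m)^2}{b(m-1)b(m+1)}\ge\frac{(1-m^{-2})^{-(r-1)}}{w(m-1)w(m+1)}\longrightarrow\infty\ .
\]
So the restriction of $b$ to $[1,n]$ is eventually log-concave, and therefore so is that of $b_{k-1}$. Expanding $b_k=b_{k-1}*b$ and $b_{k+1}=b_{k-1}*b*b$, we get
\begin{multline}\label{identeq}
b_k(n)^2-b_{k-1}(n)b_{k+1}(n)\\
=\sum_{j,j'\ge1}b(j)b(j')\bigl[b_{k-1}(n-j)b_{k-1}(n-j')-b_{k-1}(n)b_{k-1}(n-j-j')\bigr]\ .
\end{multline}
Every bracket is nonnegative. (This step is the known log-concavity of the rows of a convolution array; see~\cite{FoldesM}.) Thus $\mathscr{Q}\ge1$ eventually, which is a contradiction.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}:}
For $n\ge N_0$, the sequence $(A(\ell,n,k))_{2\le k\le n}$ is positive and log-concave, hence unimodal. It remains to check that $A(\ell,n,1)\le A(\ell,n,2)$. For $n\ge4$ and $2\le m\le n-2$, we have $m(n-m)\ge n$. So $b_2(n)\ge(n-3)n^{r-1}$, and
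\[
\frac{A(\ell,n,2)}{A(\ell,n,1)}=\frac{b_2(n)}{2b(n)}\ge\frac{n-3}{2w(n)}\ .
\]
By Lemma~\ref{wlem}(a), this exceeds $1$ once $n$ is larger than an absolute constant.
\qed

\end{document}
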